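\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{convention}[thm]{}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\calI}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Mgbar}{\overline{M}_g}
\newcommand{\Jdg}{\bar J_{d,g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{The Local Structure of Compactified Jacobians via Hilbert Schemes of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

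\begin{abstract}
Casalaina-Martin, Kass and Viviani identified the completed local rings of a compactified Jacobian of a nodal curve with explicit rings of torus invariants, and did the same for the universal compactified Jacobian over an automorphism-free curve. This paper gives a short proof of both statements, in every characteristic. The ring on which the torus acts is realized as the completed local ring of a Hilbert scheme at a set of distinct points, and the action is computed by hand. Neither a slice theorem nor the deformation theory of sheaves is used.
\end{abstract}

\maketitle

\section{Introduction}

The line bundles of a given degree on a nodal curve $X$ do not in general form a proper family. One obtains a projective moduli space, a compactified Jacobian $\bar J(X)$, by allowing rank $1$, torsion-free sheaves and keeping those that are semistable for a numerical polarization \cite{OS,Ses,Sim}. Letting a stable curve vary, with its canonical polarization, gives the universal compactified Jacobian $\Jdg\to\Mgbar$ \cite{Cap,Pan}. These spaces are quotients in the sense of Geometric Invariant Theory (GIT), and their points correspond to polystable sheaves. A polystable sheaf may have a large torus of automorphisms, and this torus shapes the singularity at the corresponding point. The purpose of this paper is to give a simpler proof of the theorem that makes this precise.

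\begin{theoremalpha}[{Casalaina-Martin--Kass--Viviani \cite[Thm.~A]{CMKV}}]\label{T:A}
Let $I$ be a rank $1$, torsion-free sheaf on a nodal curve $X$ of arithmetic genus $g$, and let $\Sigma$ be the set of nodes at which $I$ is not invertible. Let $\Gamma$ be the dual graph of $X$ with the edges outside $\Sigma$ contracted. Write $V$ for its vertex set, identify its edge set with $\Sigma$, put $b_1=\#\Sigma-\#V+1$, and choose an orientation $s,t\colon\Sigma\to V$. Set
\begin{align*}
R_I&=\frac{k[[X_e,Y_e: e\in\Sigma]]}{(X_eY_e:e\in\Sigma)}[[W_1,\dots,W_{g-b_1}]],\\
R_{(X,I)}&=\frac{k[[X_e,Y_e,T_e: e\in\Sigma]]}{(X_eY_e-T_e:e\in\Sigma)}[[W_1,\dots,W_{4g-3-b_1-\#\Sigma}]].
\end{align*}
Let the torus $T=\prod_{v\in V}\mathbb G_m$ act on these rings by fixing every $T_e$ and $W_i$ and by
\[
\lambda\cdot X_e=\lambda_{s(e)}\lambda_{t(e)}^{-1}X_e,\qquad
\lambda\cdot Y_e=\lambda_{t(e)}\lambda_{s(e)}^{-1}Y_e .
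\]
\begin{enumerate}[(i)]
\item If $I$ is a polystable sheaf giving a point of a compactified Jacobian $\bar J(X)$, then
\[\widehat\calO_{\bar J(X),[I]}\cong R_I^{\,T}.\]
\item If $X$ is stable with trivial automorphism group and $I$ is a polystable sheaf giving a point of $\Jdg$, then
\[\widehat\calO_{\Jdg,[(X,I)]}\cong R_{(X,I)}^{\,T}.\]
\end{enumerate}
\end{theoremalpha}

The proof starts from the shape of the answer. Let $D\subset X$ consist of the nodes in $\Sigma$ and $g-b_1$ smooth points. Then $R_I$ is the completed local ring at $D$ of the Hilbert scheme of points of $X$: a point moving near a node contributes $k[[X_e,Y_e]]/(X_eY_e)$, and a smooth point contributes one variable. If the curve moves too, one gets $R_{(X,I)}$.

This is not a coincidence. We write $I$ as the ideal of such a $D$ times a line bundle $K$, in such a way that for $F$ near $I$ a map $u\colon F\to K$ is freely determined by its values at $\#V$ marked points. The torus $T$ rescales these values. The pairs $(F,u)$ whose values are all nonzero form an affine scheme $Z$, and the quotient of $Z$ by $T$ is a neighborhood of $[I]$ in the compactified Jacobian (Theorem~\ref{T:chart}). Near the inclusion $I\subset K$, the scheme $Z$ is the Hilbert scheme. It remains to see how $T$ moves a point near a node, and this is read off from the two relations between the generators of the ideal of that point (Lemma~\ref{L:action}). Parts (i) and (ii) are proved together.

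The original proof has three main ingredients. The first is the miniversal deformation ring of $I$, computed from a local-to-global theorem \cite{FGvS} and the deformation theory of a module over a node \cite{CMK}. The second is Rim's theorem \cite{Rim} on existence and uniqueness of group actions on miniversal rings. The third is Luna's slice theorem in arbitrary characteristic \cite{BR}, together with a proof that the slice is miniversal. The last two can now be replaced by the structure theory for stacks of Alper--Hall--Rydh \cite{AHR}, which rests on Tannaka duality and equivariant Artin algebraization. The deformation ring and its weights must then still be computed, and the recent paper \cite[\S6]{FPV}, for instance, takes them from \cite{CMKV}. The argument below needs none of these tools. Besides standard facts on curves and coherent sheaves, it uses only the GIT construction of the two moduli spaces and the basic theorem on affine quotients.

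Studying Jacobians through Hilbert schemes is an old idea, going back to Weil's construction from non-special divisors and, for singular curves, to the Abel map of Altman--Kleiman \cite{AK}. Oda--Seshadri compare their parameter space with a Hilbert scheme of points to prove that $\bar J(X)$ is reduced (\cite[\S11]{OS}; see \cite[\S3]{Ale}), and Melo--Rapagnetta--Viviani \cite[\S2]{MRV} use Abel maps to study singularities at simple sheaves. Closest to our $Z$ are the charts of Esteves \cite{Est}, who identifies open subsets of the space of simple sheaves with open subsets of Quot schemes. That the ideal of a moving point gives the versal module over a node is noted in \cite[Rem.~3.13]{CMKV}. What is added here is a chart at a sheaf that need not be simple, chosen so that it carries the action of $T$, and the direct calculation of that action.

Section~\ref{S:prelim} states the facts that are quoted. Section~\ref{S:chart} constructs $Z$. Section~\ref{S:action} computes the action and proves Theorem~\ref{T:A}, and Section~\ref{S:example} works out the smallest example.

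\subsection*{Conventions}

\begin{convention}
The field $k$ is algebraically closed, of any characteristic. The curve $X$ is connected and projective. Moduli functors are defined on schemes locally of finite type over $k$, and $\calO(Y)$ is the ring of global functions on $Y$.
\end{convention}

\begin{convention}
A \textbf{family of sheaves} on a family of nodal curves over $B$ is a $B$-flat coherent sheaf whose geometric fibers are torsion-free and of rank $1$ on every component. It is invertible on the relative smooth locus.
\end{convention}

\section{Preliminaries on Quotients and Compactified Jacobians}\label{S:prelim}

\subsection{Quotients}
Let $G$ be a reductive group. A \textbf{GIT quotient} is an affine, $G$-invariant morphism $\pi\colon Q\to J$ of finite type $k$-schemes with $\calO_J=(\pi_*\calO_Q)^G$. This property is preserved by \'etale base change on $J$.

\begin{fact}[{\cite[Ch.~1, \S2 and App.~1.C]{GIT}}]\label{F:git}
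If $G$ acts on an affine scheme $P$ of finite type, then $\calO(P)^G$ is finitely generated and $\Spec\calO(P)^G$ is the categorical quotient of $P$ in the category of schemes. A GIT quotient maps disjoint closed invariant subsets to disjoint closed subsets.
\end{fact}

\subsection{The moduli spaces}
Let $J$ be $\bar J(X)$ in case (i) and $\Jdg$ in case (ii). Fix a sufficiently ample line bundle $N$ on $X$ in case (i), and let $N$ be a high power of the relative dualizing sheaf $\omega$ in case (ii). Let $F$ be a family of semistable sheaves on $f\colon\calX_B\to B$. A \textbf{frame} of $F$ is a basis of the vector bundle $f_*(F\otimes N)$, together with, in case (ii), a trivialization of the projective bundle $\mathbb P(f_*\omega^{\otimes10})$. Frames form a Zariski locally trivial torsor over $B$ under a reductive group $G$, of the form $\GL_r$ or $\GL_r\times\PGL_m$.

\begin{fact}[Simpson, Pandharipande]\label{F:moduli}
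Framed families of semistable sheaves are represented by a quasi-projective scheme $Q$, and the classifying map $\pi\colon Q\to J$ is a GIT quotient by $G$. The orbit of a polystable sheaf is closed.
\end{fact}

This is the construction of $J$, and it is also the starting point of \cite{CMKV}. The scheme $Q$ is the rank $1$ semistable locus in a Quot scheme; see \cite[Thm.~1.21]{Sim} and \cite{Lan} for (i), and \cite[Thms.~8.2.1, 9.1.1]{Pan} for (ii). These sources use special linear groups, which have the same orbits and invariants because scalars act trivially on $Q$. The fibers of $\pi$ are the S-equivalence classes, and every semistable sheaf degenerates to its associated graded sheaf, so the closed orbit in a fiber is the polystable one.

Simpson treats slope semistability, but this covers every numerical polarization $\phi=(\phi_i)$, as observed in \cite[\S3]{Ale}. Indeed, put $c_i=\phi_i-\frac12\deg\omega_X|_{X_i}$ for each irreducible component $X_i$. Then $F$ is $\phi$-semistable when $\chi(F|_Y/\mathrm{torsion})\ge\sum_{X_i\subseteq Y}c_i$ for all subcurves $Y$, with equality for $Y=X$. Twisting all sheaves by one line bundle makes every $c_i$ positive. The condition is then slope semistability for an ample bundle of multidegree proportional to $(c_i)$.

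\subsection{The universal curve}

\begin{fact}[{Deligne--Mumford \cite[\S1]{DM}}]\label{F:DM}
The automorphism-free curves form an open subscheme of $\Mgbar$ that carries a universal curve. If $X$ is such a curve and $\Sigma$ is a set of its nodes, then
\[
\widehat\calO_{\Mgbar,[X]}=k[[\tau_e\ (e\in\Sigma),\ \sigma_1,\dots,\sigma_{3g-3-\#\Sigma}]],
\]
and the universal curve has completed local ring $\widehat\calO_{\Mgbar,[X]}[[x,y]]/(xy-\tau_e)$ at $e\in\Sigma$.
\end{fact}

\section{Hilbert Scheme Argument}\label{S:chart}

In this section we present a neighborhood of $[I]$ as the quotient by $T$ of an affine scheme, which near a fixed point is a Hilbert scheme of points.

\subsection{The sheaf as an ideal}
Let $\nu\colon X'\to X$ be the normalization at $\Sigma$. The connected components $X'_v$ of $X'$ are indexed by $V$, so $T(k)=H^0(X',\calO_{X'}^*)$. We have $I=\nu_*L$ for a line bundle $L$ on $X'$ \cite{Ses}, so $T(k)$ acts on $I$ by multiplication. Since $\chi(\calO_{X'})=1-g+\#\Sigma$,
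\[
h:=h^0(X',\omega_{X'})=g-b_1 .
\]
Choose distinct smooth points $q_1,\dots,q_h$ of $X$ one after another, each imposing a new condition on the sections of $\omega_{X'}$. Then $L':=\omega_{X'}(-\sum q_i)$ has $h^0(L')=0$ and $\chi(L')=-\#V$. Choose a divisor $\Delta$ supported on the smooth locus of $X$ with $L(\Delta)\cong L'$. Let $D$ be the reduced subscheme $\Sigma\cup\{q_1,\dots,q_h\}$, and let $n$ be its length. Because $\nu_*\omega_{X'}=\calI_\Sigma\,\omega_X$, we get
\begin{equation}\label{E:ideal}
I\cong\calI_D\cdot\omega_X(-\Delta),\qquad H^0(X,I(\Delta))=0,\qquad\chi(I(\Delta))=-\#V.
\end{equation}
Let $u_0\colon I\to\omega_X(-\Delta)$ be the resulting inclusion. Finally, for each $v\in V$ choose a smooth point $p_v\notin D$ of $X$ that lies on $X'_v$.

We now fix a family $f\colon\calX\to S$ with fiber $X$ over a point $0\in S$. In case (i), take $S=\Spec k$. In case (ii), take the universal curve over an affine \'etale neighborhood $S$ of $[X]$ in the automorphism-free locus, chosen so that the $p_v$ and the points of $\Delta$ extend to sections of the smooth locus of $f$. We keep the names $p_v$ and $\Delta$ for these extensions, and we replace $Q$ and $J$ by their base changes along $S\to\Mgbar$. This changes neither the completed local ring we want nor the validity of Fact~\ref{F:moduli}. From now on test schemes $B$ lie over $S$. Put
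\[K:=\omega_{\calX/S}(-\Delta).\]

\subsection{The chart}
A map $u\colon F\to K_B$ from a family of sheaves has a value $u(p_v)\in\Hom(p_v^*F,p_v^*K_B)$ along each $p_v$. This is a map between line bundles on $B$.

\begin{lemma}\label{L:open}
The point $[I]$ has an affine open neighborhood $U\subseteq J$ such that every family $F$ of semistable sheaves whose classifying map $B\to J$ lands in $U$ has the following properties.
\begin{enumerate}[(a)]
\item The evaluation map $\Hom(F,K_B)\to\bigoplus_v\Hom(p_v^*F,p_v^*K_B)$ is bijective.
\item Every geometric fiber $F_b$ admits an injective map to $K_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any family $F$ of semistable sheaves, $\chi(F_b(\Delta))=-\#V$ by \eqref{E:ideal}. Over the open set where $H^0(F_b(\Delta))=0$, the sheaf $R^1f_*F(\Delta)$ is therefore locally free of rank $\#V$ and commutes with base change. By relative duality \cite{Kle}, its dual is the sheaf $H=f_*\mathcal Hom(F,K_B)$, and this remains true after any base change. Evaluation is thus a map between vector bundles of rank $\#V$, and it is an isomorphism over an open set. A map $F_b\to K_b$ is injective exactly when its cokernel has finite support. This is an open condition on the total space of $H$, so the existence of an injective map is an open condition on the base.

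The sheaf $I$ satisfies all three conditions. It has $H^0(I(\Delta))=0$, and $u_0$ is injective. If $\epsilon_v$ is the projector of $I=\nu_*L$ onto the summand coming from $X'_v$, then $u_0\epsilon_v$ is nonzero at $p_v$ and zero at the other marked points. So evaluation is surjective, hence bijective.

The locus in $Q$ where the three conditions do not all hold is therefore closed, $G$-invariant and disjoint from the closed orbit of $I$. By Fact~\ref{F:git} its image in $J$ is closed and misses $[I]$. Take $U$ in the complement of that image.
\end{proof}

\begin{defi}
Let $Z(B)$ be the set of isomorphism classes of \textbf{pairs} $(F,u)$, where $F$ is a family of semistable sheaves lying over $U$ and $u\colon F\to K_B$ is a map such that every $u(p_v)$ is an isomorphism. For $\lambda\in T(B)$, let $\lambda u\colon F\to K_B$ be the unique map with
\[(\lambda u)(p_v)=\lambda_v\,u(p_v)\quad\text{for all }v,\]
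given by Lemma~\ref{L:open}(a). The torus $T$ acts on $Z$ over $S$ by $\lambda\cdot(F,u)=(F,\lambda u)$.
\end{defi}

For a fixed $F$, the possible $u$ form a $T$-torsor over $B$. The point $z:=(I,u_0)$ is fixed by $T$. Indeed, $\lambda u_0=u_0\circ\lambda$, because both sides have the same values at the $p_v$.

\begin{thm}\label{T:chart}
The functor $Z$ is an affine scheme of finite type, and the classifying map $Z\to U$ identifies $\calO(U)$ with $\calO(Z)^T$. An open neighborhood of $z$ in $Z$ is isomorphic to an open neighborhood of $[D]$ in $\Hilb^n(\calX/S)$, by the map that sends $(F,u)$ to the subscheme with ideal $u(F)\otimes K^{-1}$.
\end{thm}

\begin{proof}
Let $Z^\circ\subseteq Z$ be the open subfunctor where $u$ is injective on every fiber. By the local criterion for flatness, such a $u$ is injective with flat cokernel. It therefore identifies $F$ with $\calI_{D'}K_B$ for a unique subscheme $D'\subset\calX_B$ that is finite and flat of degree $n$ over $B$. Conversely, $\calI_{D'}K_B$ is a family of sheaves for every such $D'$. So $Z^\circ$ is the open subscheme of $\Hilb^n(\calX/S)$ where $D'$ misses the $p_v$ and $\calI_{D'}K$ is semistable and lies over $U$. It contains $z=[D]$.

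The translates of $Z^\circ$ by elements of $T(k)$ cover $Z$. To see this, let $(F,u)$ be a geometric point. The maps $\lambda u$ with $\lambda\in T(k)$ are dense in the vector space $\Hom(F,K)$ by Lemma~\ref{L:open}(a), and the injective maps form a nonempty open subset by (b).

Pairs have no nontrivial automorphisms. Indeed, an automorphism $\gamma$ of $F$ with $u\gamma=u$ satisfies $(\lambda u)\gamma=\lambda u$ for all $\lambda$, by (a), and locally on $B$ some $\lambda u$ is injective. Hence pairs glue, and $Z$ is a Zariski sheaf. It has an open cover by schemes, so it is a scheme.

Now let $P$ be the functor of pairs $(F,u)$ together with a frame of $F$. It has commuting actions of $G$ and $T$, and two forgetful maps
\[
Z\xleftarrow{\ G\text{-torsor}\ }P\xrightarrow{\ T\text{-torsor}\ }\pi^{-1}(U).
\]
Since $\pi^{-1}(U)$ is affine of finite type, so is $P$. The base of a torsor is its categorical quotient, so Fact~\ref{F:git} shows that $Z=\Spec\calO(P)^G$ is affine of finite type. Taking invariants in the two possible orders gives
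\[
\calO(Z)^T=\calO(P)^{G\times T}=\calO(\pi^{-1}(U))^G=\calO(U).\qedhere
\]
\end{proof}

\section{The Torus Action on the Local Ring}\label{S:action}

Here we compute $R:=\widehat\calO_{Z,z}$ with its action of $T$, and then take invariants. Let $\m$ be the maximal ideal of $R$, and put $\Lambda=\widehat\calO_{S,0}$. For $e\in\Sigma$ write $\widehat\calO_{\calX,e}=\Lambda[[x,y]]/(xy-\tau_e)$. In case (i) we have $\Lambda=k$ and $\tau_e=0$, and case (ii) is Fact~\ref{F:DM}. Name the coordinates so that the branch of $X$ with parameter $x$ lies on $X'_{t(e)}$ and the branch with parameter $y$ lies on $X'_{s(e)}$.

Since $D$ is reduced, a flat deformation of $D$ over a complete local $\Lambda$-algebra is a disjoint union of sections, one through each point of $D$. The section through $e$ is given by $(x,y)=(a_e,b_e)$ with $a_eb_e=\tau_e$. The section through $q_i$ is given by one free coordinate $w_i$. By Theorem~\ref{T:chart},
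\begin{equation}\label{E:R}
R=\Lambda[[a_e,b_e\ (e\in\Sigma),\ w_1,\dots,w_h]]/(a_eb_e-\tau_e:e\in\Sigma).
\end{equation}
In case (i) this is $k[[a_e,b_e,w_i]]/(a_eb_e)$, and in case (ii) it is $k[[a_e,b_e,w_i,\sigma_j]]$. Counting variables, $R$ is isomorphic as a ring to $R_I$ or to $R_{(X,I)}$ respectively.

Each $\lambda\in T(k)$ induces a $\Lambda$-algebra automorphism $\lambda^*$ of $R$. Let $\n\subset R$ be the ideal generated by the maximal ideal of $\Lambda$ and all the $a_e$ and $b_e$.

\begin{lemma}\label{L:action}
Let $\lambda\in T(k)$.
\begin{enumerate}[(a)]
\item For each $e\in\Sigma$ there is a unit $c\equiv\lambda_{s(e)}\lambda_{t(e)}^{-1}\pmod\m$ with $\lambda^*a_e=c\,a_e$ and $\lambda^*b_e=c^{-1}b_e$.
\item For each $i$ we have $\lambda^*w_i\equiv w_i\pmod\n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(F,u)$ be the universal pair, pulled back to $\Spec R$. The subscheme defined by $u$ has coordinates $a_e,b_e,w_i$, and the subscheme defined by $\lambda u$ has coordinates $\lambda^*a_e,\lambda^*b_e,\lambda^*w_i$.

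(a) Drop the index $e$, and put $a'=\lambda^*a$ and $b'=\lambda^*b$. Work in the completed local ring $R[[x,y]]/(xy-ab)$ of $\calX_R$ at $e$, and trivialize $K$ there. Then $(\lambda u)\circ u^{-1}$ is a module isomorphism between ideals,
\[
\theta\colon(x-a,\ y-b)\longrightarrow(x-a',\ y-b').
\]
Every element of the ring is uniquely the sum of a constant in $R$, a series in $xR[[x]]$ and a series in $yR[[y]]$. Write
\[
\xi:=\theta(x-a)=\xi_0+x\,\alpha(x)+y\,\xi_1(y),\qquad
\eta:=\theta(y-b)=\eta_0+x\,\eta_1(x)+y\,\beta(y).
\]
Modulo $\m$, the map $\theta$ is multiplication by $\lambda$, because $\lambda u_0=u_0\circ\lambda$. Hence $\alpha\equiv\lambda_{t(e)}$ and $\beta\equiv\lambda_{s(e)}$ modulo $\m$.

Apply $\theta$ to the relations $y(x-a)+a(y-b)=0$ and $b(x-a)+x(y-b)=0$. This gives
\[y\xi+a\eta=0,\qquad b\xi+x\eta=0.\]
The part of the first equation in $yR[[y]]$ says that $\xi_0+y\xi_1(y)=-a\beta(y)$. The part of the second in $xR[[x]]$ says that $\eta_0+x\eta_1(x)=-b\alpha(x)$. Therefore
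\[
\xi=x\,\alpha(x)-a\,\beta(y),\qquad\eta=y\,\beta(y)-b\,\alpha(x).
\]
Both $\xi$ and $\eta$ vanish at $(x,y)=(a',b')$. So $a'=ca$ and $b'=c^{-1}b$, where $c=\beta(b')/\alpha(a')$.

(b) Over $R/\n$ the curve is constant and the sections through $\Sigma$ stay at the nodes. So $F$ is the tensor product of the constant family $\calI_\Sigma$ with a line bundle. Since $\calI_\Sigma$ is a $\nu_*\calO_{X'}$-module, multiplication by $\lambda$ is an automorphism of $F$ over $R/\n$. Comparing values at the $p_v$ gives $\lambda u=u\circ\lambda$. Thus $\lambda u$ and $u$ have the same image and define the same subscheme over $R/\n$.
\end{proof}

The usual projection onto weight spaces turns these congruences into equalities.

\begin{thm}\label{T:action}
The ring $R$ is $T$-equivariantly isomorphic to $R_I$ in case (i), and to $R_{(X,I)}$ in case (ii).
\end{thm}

\begin{proof}
Each $R/\m^j$ is a finite-dimensional algebraic representation of $T$, so it is the direct sum of its weight spaces. Passing to the limit, every $r\in R$ has a component $r_\chi\in R$ of any given weight $\chi$. Suppose that $\mathfrak a$ is a $T$-stable ideal and that $\lambda^*r\equiv\chi(\lambda)r\pmod{\mathfrak a}$ for all $\lambda\in T(k)$. Then $r$ and $r_\chi$ agree in every $R/(\mathfrak a+\m^j)$, so $r_\chi\equiv r\pmod{\mathfrak a}$ by Krull's intersection theorem.

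By Lemma~\ref{L:action}, this applies to $(r,\mathfrak a)=(a_e,\m a_e)$, $(b_e,\m b_e)$ and $(w_i,\n)$. We obtain elements
\[
X_e\in a_e(1+\m),\qquad Y_e\in b_e(1+\m),\qquad W_i\in w_i+\n\quad(1\le i\le h),
\]
of weights $\lambda_{s(e)}\lambda_{t(e)}^{-1}$, $\lambda_{t(e)}\lambda_{s(e)}^{-1}$ and $1$ respectively. In case (i) we have $X_eY_e=0$, so these elements define an equivariant map $R_I\to R$. In case (ii) we also send $T_e$ to $X_eY_e$, and the remaining $3g-3-\#\Sigma$ variables $W_i$ to the invariant elements $\sigma_j\in\Lambda$. This defines an equivariant map $R_{(X,I)}\to R$.

In both cases the images of the variables generate $\m$, so the map is surjective. Its source and target are isomorphic noetherian rings by \eqref{E:R}, so it is bijective.
\end{proof}

The last lemma is a standard one (compare \cite[Lem.~6.7]{CMKV}). For a torus it has a quick proof.

\begin{lemma}\label{L:complete}
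Let $T$ act on a finitely generated $k$-algebra $A$, preserving a maximal ideal $\mathfrak p$. Then the completion of $A^T$ at $\mathfrak p^T$ is the ring of invariants in the completion of $A$ at $\mathfrak p$.
\end{lemma}

\begin{proof}
Choose finitely many weight vectors in $\mathfrak p$ that generate $A$. Then $(\mathfrak p^j)^T$ is spanned by the invariant monomials of degree at least $j$ in these generators. By Gordan's lemma, there is an $\ell\ge1$ such that every invariant monomial is a product of invariant monomials of degree at most $\ell$. Hence $(\mathfrak p^{\ell j})^T\subseteq(\mathfrak p^T)^j\subseteq(\mathfrak p^j)^T$, and
\[
\varprojlim A^T/(\mathfrak p^T)^j=\varprojlim A^T/(\mathfrak p^j)^T=\varprojlim\,(A/\mathfrak p^j)^T=\bigl(\varprojlim A/\mathfrak p^j\bigr)^T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
By Theorem~\ref{T:chart}, $\calO(U)=\calO(Z)^T$, and the fixed point $z$ maps to $[I]$. Lemma~\ref{L:complete} gives $\widehat\calO_{J,[I]}\cong R^T$. By Theorem~\ref{T:action}, this ring is $R_I^{\,T}$ in case (i) and $R_{(X,I)}^{\,T}$ in case (ii).
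\end{proof}

\section{Example}\label{S:example}

Let $X$ be the union of two projective lines, with coordinates $x$ and $y$, meeting at the node $e$ where $x=y=0$. The sheaf $I=\calO(-2)\oplus\calO(-2)=\calI_e\,\omega_X$ is polystable for $\phi=(-\frac32,-\frac32)$. We may take $\Delta=0$, $D=\{e\}$, and the two points at infinity as marked points. Since $\Hilb^1(X)=X$, the chart $Z^\circ$ is $X$ minus the marked points, that is, $\Spec k[a,b]/(ab)$.

Let $q$ be the point $x=a\ne0$, and let $u\colon\omega_X(-q)\to\omega_X$ be the inclusion. Then $\lambda u$ is multiplication by the rational function that equals
\[
\frac{\lambda_{t(e)}x-\lambda_{s(e)}a}{x-a}\ \text{ on the $x$-line},\qquad\lambda_{s(e)}\ \text{ on the $y$-line}.
\]
Its zero is at $x=\lambda_{s(e)}\lambda_{t(e)}^{-1}a$, as Lemma~\ref{L:action} predicts, and the $y$-line is symmetric. So $Z=Z^\circ$, the action is already linear, and $\calO(Z)^T=k$. This agrees with the fact that $\bar J(X)$ is a point.

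\end{document}
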